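\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\renewcommand{\sp}{\mathfrak{sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\cdR}{\operatorname{cd}_\R}
\newcommand{\bs}{\backslash}
\newcommand{\ep}{\varepsilon}

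\begin{document}

\title[Nonempty domains of discontinuity]{Nonempty domains of discontinuity for Borel Anosov subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kapovich, Leeb and Porti attached to a Borel Anosov subgroup of a semisimple
Lie group finitely many cocompact domains of discontinuity in the full flag
manifold. They proved that one of these domains is nonempty if the group has a
simple factor whose type is not $A_1$, $B_2$ or $G_2$. We settle the remaining
cases. All the domains are empty if and only if there are at most two
noncompact simple factors, each of real rank one, and the subgroup projects to
a uniform lattice in each of them. We regard emptiness as an extremal case of a dimension
estimate, as Morita does for compactness of Clifford--Klein forms,
and exclude it by a topological obstruction. For $\SO(2n,2)$ and
$\SU(2n,2)$ the obstruction comes from a Newton iteration on the limit set.
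\end{abstract}

\section{Introduction}

\subsection{The nonemptiness problem for domains of discontinuity}

Let $G$ be a connected noncompact semisimple Lie group with finite centre,
$B$ a minimal parabolic subgroup, and $W$ the restricted Weyl group, with
longest element $w_0$. A \emph{balanced thickening} is a subset
$\Th \subset W$ which is closed downwards for the Bruhat order and satisfies
$W = \Th \sqcup w_0 \Th$. Let $\Gamma$ be a Borel Anosov subgroup of $G$ with
limit set $\Lambda \subset G/B$, and put
\[
\Omega_{\Th} = G/B \smallsetminus \bigcup_{\lambda \in \Lambda} \Th(\lambda),
\qquad \text{where} \quad \Th(gB) = \bigcup_{w \in \Th} gBwB/B.
\]
Kapovich--Leeb--Porti \cite{KLP18a}, extending work of Guichard--Wienhard
\cite{GW12}, showed that $\Gamma$ acts properly and cocompactly on the open set
$\Omega_{\Th}$. This is the general mechanism by which Anosov subgroups
produce closed manifolds with a geometric structure.

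The construction produces nothing if $\Omega_{\Th}$ is empty, as happens for
a uniform lattice in a group of real rank one. It was proved in \cite{KLP18a}
that some $\Omega_{\Th}$ is nonempty as soon as $G$ has a noncompact simple
factor whose Weyl group is not of type $A_1$, $B_2$ or $G_2$. The types $B_2$
and $G_2$ were left open in general. The purpose of this paper is to decide
the question for every $G$.

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $\Gamma$ be a Borel Anosov subgroup of $G$. The following conditions are
equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\Omega_{\Th}$ is empty for every balanced thickening $\Th$.
\item[\textup{(ii)}] The adjoint group of $G$ has at most two noncompact simple
factors, each of them has real rank one, and the image of $\Gamma$ in each of
them is a uniform lattice.
\end{enumerate}
\end{thm}

\begin{cor}
Every Borel Anosov subgroup of a simple Lie group of real rank at least two
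acts properly and cocompactly on a nonempty open subset of $G/B$.
\end{cor}

Part of the proof resembles an argument of Morita \cite{Mor17}. To exclude a compact
Clifford--Klein form, he uses that compactness is the equality case of an
upper bound for cohomological dimension. He then finds a top-degree class
which is nonzero, but which is forced to vanish because it factors through a
space with no cohomology in that degree.

In our problem, emptiness of $\Omega_{\Th}$ forces $\Lambda$ to have the
largest possible dimension (Lemma~\ref{lem:bundle}). For the orthogonal and
unitary groups, $\Lambda$ is then a sphere, and we push a nonzero multiple of
its fundamental class into a proper subset. For the split group of type $G_2$,
we apply Morita's dimension estimate itself. The other groups are excluded by
the topology of a single Schubert variety.

\begin{rem}
The nonemptiness theorem of \cite{KLP18a} holds for regular antipodal
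subgroups, a larger class than Borel Anosov subgroups. Our arguments in rank
two cover this class as well, except when the Lie algebra is $\so(2n,2)$,
$\su(2n,2)$ or $\g_{2(2)}$. In these cases we use the Anosov property, and we
do not know whether it can be dropped.
\end{rem}

\subsection{The groups of type $B_2$ and $G_2$}

The substance of Theorem~\ref{thm:main} is the following statement.

\begin{thm}\label{thm:rank-two}
Let $G$ be simple, with restricted Weyl group of type $B_2$ or $G_2$, and let
$\Gamma$ be a Borel Anosov subgroup of $G$. Then $\Omega_{\Th} \neq \emptyset$
for some balanced thickening $\Th$.
\end{thm}

The Lie algebras concerned are listed in Table~\ref{table}. The list is
complete because $\sp(4,\R) \simeq \so(3,2)$, $\su(2,2) \simeq \so(4,2)$ and
$\so^\ast(8) \simeq \so(6,2)$.

\begin{table}[!h]
\begin{center}
\begin{tabular}{llll} \toprule
$\g$ & Conditions & Obstruction & Proposition \\ \midrule
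$\so(2n+1,2)$ & $n \geq 1$ & $w_1$ & \ref{prop:sphere} \\
$\su(2n+1,2)$ & $n \geq 1$ & $w_2$ & \ref{prop:sphere} \\
$\so(5,\C)$ & --- & $w_2$ & \ref{prop:sphere} \\
$\sp(p,2)$ & $p \geq 2$ & $p_1$ & \ref{prop:sphere} \\
$\so^\ast(10)$ & --- & $p_1$ & \ref{prop:sphere} \\
$\e_{6(-14)}$ & --- & $J$-homomorphism & \ref{prop:sphere} \\
$\g_{2,\C}$ & --- & Poincar\'e duality & \ref{prop:G2C} \\
$\so(2n,2)$ & $n \geq 2$ & fundamental class of $\Lambda$ & \ref{prop:classical} \\
$\su(2n,2)$ & $n \geq 2$ & fundamental class of $\Lambda$ & \ref{prop:classical} \\
$\g_{2(2)}$ & --- & cohomological dimension & \ref{prop:G2R} \\
\bottomrule \\
\end{tabular}
\caption{Simple Lie algebras of restricted type $B_2$ or $G_2$}
\label{table}
\end{center}
\end{table}

\begin{rem}
The closest earlier results that we know of are the following.
\begin{itemize}
\item \textbf{Guichard--Wienhard \cite{GW12}:}
their domains are nonempty when the cohomological dimension of $\Gamma$ is
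small enough. They also give Anosov representations of rank-one lattices into
groups of higher rank for which the domain is empty.
\item \textbf{Kapovich--Leeb--Porti \cite{KLP18a}:}
besides the theorem quoted above, they treat $\SO(2n+1,2)$.
\item \textbf{Dey--Greenberg--Riestenberg \cite{DGR24}:}
Borel Anosov subgroups of $\Sp(4,\R)$ are virtually free groups or surface
groups.
\item \textbf{Kramer--Van Maldeghem \cite{KVM}:}
in type $B_2$, an empty domain yields a closed ovoid or spread in a compact
generalized quadrangle, and they studied topological obstructions to such
objects. Proposition~\ref{prop:sphere} is of this kind, and we do not claim
that it is new as a statement about ovoids and spreads. Its proof also
resembles the normal bundle obstruction of Kassel--Morita--Tholozan
\cite{KMT26}.
\item \textbf{The preprint \cite{H42}:}
the pseudo-hyperbolic space $\mathbf{H}^{4,2}$ has no compact quotient.
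The case of $\g_{2(2)}$ is deduced from this theorem.
\end{itemize}
The main new argument is that of Section~\ref{sec:classical}. For $\so(2n,2)$
it cannot be replaced by an argument about antipodal sets alone; see
Subsection~\ref{subsec:example}.
\end{rem}

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects the facts that we use and describes the
balanced thickenings in rank two. In Section~\ref{sec:proof} we deduce
Theorem~\ref{thm:main} from Theorem~\ref{thm:rank-two}. The other sections
prove Theorem~\ref{thm:rank-two}. Section~\ref{sec:top} treats the first seven
rows of Table~\ref{table}, Section~\ref{sec:classical} the orthogonal and
unitary groups, and Section~\ref{sec:G2} the split group of type $G_2$.

\section{Preliminaries for the proof of Theorem~\ref{thm:main}}
\label{sec:prelim}

\subsection{Borel Anosov subgroups}

Let $G = K \exp(\mathfrak{a}^+) K$ be a Cartan decomposition adapted to $B$,
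with Cartan projection $\mu$. A finitely generated subgroup $\Gamma$ is
\emph{Borel Anosov} if there are $c, c' > 0$ such that
\[
\alpha(\mu(\gamma)) \geq c\,|\gamma| - c'
\]
for every simple root $\alpha$ and every $\gamma \in \Gamma$, where $|\gamma|$
is the word length. By \cite{KLP18b}, \cite{BPS19}, this agrees with the
definition of Labourie \cite{Lab06} and Guichard--Wienhard \cite{GW12}.
The condition passes to finite-index subgroups, to preimages in finite covers
of $G$, and to images in the noncompact simple factors of the adjoint group.

\begin{fact}[\cite{KLP18b}, \cite{BPS19}, \cite{GGKW17}]\label{fact:anosov}
A Borel Anosov subgroup $\Gamma$ is word hyperbolic. There is an equivariant
homeomorphism from $\partial \Gamma$ onto a compact set $\Lambda \subset G/B$
of pairwise antipodal flags. If $\gamma_j = k_j \exp(\mu(\gamma_j)) k_j'$
converges to a point of $\partial \Gamma$, then $k_j B$ converges to the
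corresponding point of $\Lambda$.
\end{fact}

We identify $\partial \Gamma$ with $\Lambda$.

\begin{fact}[\cite{KLP18a}]\label{fact:KLP}
Let $\Gamma$ be a Borel Anosov subgroup and $\Th$ a balanced thickening.
\begin{enumerate}
\item[\textup{(1)}] If $\lambda$ and $\lambda'$ are antipodal flags, then
$\Th(\lambda) \cap \Th(\lambda') = \emptyset$.
\item[\textup{(2)}] $\Gamma$ acts properly and cocompactly on $\Omega_{\Th}$.
\item[\textup{(3)}] If $G$ has a noncompact simple factor whose Weyl group is
not of type $A_1$, $B_2$ or $G_2$, then $\Th$ can be chosen so that
$\Omega_{\Th} \neq \emptyset$.
\end{enumerate}
\end{fact}

\subsection{Cohomological dimensions}

We write $\cdR$ for the real cohomological dimension of a group, and
$\dim_\R$ for the cohomological dimension of a locally compact space with real
coefficients.

\begin{fact}[Bestvina--Mess \cite{BM91}]\label{fact:BM}
An infinite torsion-free hyperbolic group $\Gamma$ satisfies
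$\cdR(\Gamma) = \dim_\R \partial \Gamma + 1$.
\end{fact}

\begin{fact}[Kobayashi \cite{Kob89}, Morita {\cite[Lem.~2.2]{Mor17}}]\label{fact:cd}
Let $G'$ be a connected Lie group and $H'$ a connected closed subgroup, with
maximal compact subgroups $K'$ and $K_{H'}$. If a torsion-free discrete
subgroup $\Gamma$ of $G'$ acts properly on $G'/H'$, then
\[
\cdR(\Gamma) + \dim K' - \dim K_{H'} \leq \dim G'/H',
\]
with equality if and only if $\Gamma \bs G'/H'$ is compact.
\end{fact}

\subsection{Balanced thickenings in rank two}
\label{subsec:rank-two}

Suppose that $W$ is dihedral of order $2m$, where $m = 4$ (type $B_2$) or
$m = 6$ (type $G_2$). There are two elements of length $m/2$, and left
multiplication by $w_0$ exchanges them. For a simple reflection $s$, let $w_s$
be the one whose reduced expression ends with $s$. Then
\[
\Th_s = \{ w \in W : w \leq w_s \}
      = \{ w \in W : \operatorname{length}(w) < m/2 \} \cup \{ w_s \}
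\]
is a balanced thickening. We write $\Omega_s$ for $\Omega_{\Th_s}$.

Let $P_s = B \cup BsB$. The set $\Th_s(gB)$ is the preimage in $G/B$ of
\[
Y_s(gB) = g Y_s, \qquad Y_s = \overline{B w_s P_s / P_s} \subset G/P_s.
\]
Thus $\Omega_s = \emptyset$ exactly when the Schubert varieties $Y_s(\lambda)$,
$\lambda \in \Lambda$, cover $G/P_s$. In type $B_2$, let $t$ be the other
simple reflection. Then $Y_s \simeq P_t/B$ is the flag manifold of a group of
rank one, hence a sphere.

The definition of $\Omega_s$ makes sense for any compact set $\Lambda$ of
pairwise antipodal flags.

\begin{lem}\label{lem:bundle}
Let $\Lambda$ be such a set, and assume that $\Omega_s = \emptyset$. Then
every $\lambda \in \Lambda$ has an open neighbourhood $U$ in $\Lambda$ such that
$Y_s \times U$ is homeomorphic to an open subset of $G/P_s$, with
$Y_s \times \{ \lambda \}$ corresponding to $Y_s(\lambda)$. In particular,
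\[
\dim_\R \Lambda = \dim G/P_s - \dim Y_s.
\]
\end{lem}

\begin{proof}
The compact space $\{ (\lambda, y) : \lambda \in \Lambda,\ y \in Y_s(\lambda) \}$
is the restriction to $\Lambda$ of the bundle $G \times_B Y_s \to G/B$, so it
is locally trivial over $\Lambda$. Its projection to $G/P_s$ is injective by
Fact~\ref{fact:KLP}~(1) and surjective by assumption. Hence this projection is
a homeomorphism, which gives the first assertion.

The open cell of $Y_s$ now shows that $\R^{\dim Y_s} \times U$ is homeomorphic
to an open subset of $G/P_s$. The second assertion follows from the K\"unneth
formula for cohomology with compact supports.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We assume Theorem~\ref{thm:rank-two} in this section. Dividing by the centre
and the compact factors changes neither $G/B$ nor $\Lambda$, so we may suppose
that $G = G_1 \times \dots \times G_k$ with each $G_i$ simple and noncompact.
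The flag manifold and the Weyl group split accordingly. The image $\Gamma_i$ of
$\Gamma$ in $G_i$ is Borel Anosov, and its limit set $\Lambda_i$ is the
projection of $\Lambda$. The map $\Lambda \to \Lambda_i$ is injective, since
antipodal flags have antipodal components.

A balanced thickening of the Weyl group of $G_i$ pulls back to a balanced
thickening of $W$. The associated domain is the preimage of the domain of
$\Gamma_i$.

Assume (i). By the last paragraph, every domain of every $\Gamma_i$ is empty.
Fact~\ref{fact:KLP}~(3) and Theorem~\ref{thm:rank-two} show that each $G_i$
has real rank one. In rank one the only balanced thickening is $\{1\}$, so
$\Lambda_i$ is the whole flag sphere of $G_i$. As $\Gamma_i$ is convex
cocompact, it is a uniform lattice.

Suppose that $k \geq 3$. Let $\Th$ be the set of elements of $W = (\Z/2)^k$
with at least two of the first three coordinates trivial. This is a balanced
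thickening. Choose three distinct points of $\Lambda$, and a flag whose $i$-th
component is the $i$-th component of the $i$-th point, for $i = 1, 2, 3$.
By the injectivity of the maps $\Lambda \to \Lambda_i$, no point of $\Lambda$
shares two of its first three components with this flag. So the flag belongs
to $\Omega_{\Th}$, contrary to (i). This proves (ii).

Conversely, assume (ii). Every balanced thickening of $\Z/2$ or $(\Z/2)^2$ is
pulled back from one factor, and the limit set of a uniform lattice in a group
of rank one is the whole sphere. Hence (i) holds. \qed

\section{Obstructions from a single Schubert variety}
\label{sec:top}

In this section $\Lambda$ is any compact set of pairwise antipodal flags.

\subsection{Schubert spheres}

\begin{lem}\label{lem:trivial}
Let $G$ be of type $B_2$ and suppose that $\Omega_s = \emptyset$. Then the
vector bundle $\tau = T(G/P_s)|_{Y_s}$ is stably trivial as a topological
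microbundle. In particular, its Stiefel--Whitney classes and rational
Pontryagin classes vanish in positive degrees, and its class lies in the kernel
of the $J$-homomorphism.
\end{lem}

\begin{proof}
Put $r = \dim Y_s$ and take $U$ as in Lemma~\ref{lem:bundle}. The space
$M = U \times \R^r$ is a topological manifold, being homeomorphic to an open
subset of $G/P_s$. So a neighbourhood of $Y_s(\lambda) \times \{0\}$ in
$G/P_s \times \R^r$ is homeomorphic to the product of manifolds $Y_s \times M$,
and $Y_s(\lambda) \times \{0\}$ corresponds to a slice. The tangent microbundle
of $Y_s \times M$ along a slice is stably that of the sphere $Y_s$, which is
stably trivial.

The last assertion holds because the invariants in question depend only on
the stable microbundle \cite{Mil64}, \cite{KS77}. For the Pontryagin classes
this is Novikov's theorem.
\end{proof}

\begin{prop}\label{prop:sphere}
Let $\g$ be one of $\so(2n+1,2)$, $\su(2n+1,2)$, $\so(5,\C)$, $\sp(p,2)$,
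$\so^\ast(10)$ and $\e_{6(-14)}$, as in Table~\ref{table}. Then
$\Omega_s \neq \emptyset$ for a suitable $s$.
\end{prop}

\begin{proof}
We show in each case that $\tau$ violates Lemma~\ref{lem:trivial}.

(1) The classical algebras preserve a form of Witt index two on $\F^N$, where
$\F = \R$, $\C$ or $\HH$. Choose $s$ so that $G/P_s$ is the manifold of
isotropic lines. Then $Y_s$ is a projective line in $\F\PP^{N-1}$. The
submanifold $G/P_s$ of $\F\PP^{N-1}$ is the transverse zero set of the section,
given by the form, of the bundle $\nu$ of forms of the same type on the
tautological line. Therefore
\[
\tau \oplus \nu|_{Y_s} \simeq T\F\PP^{N-1}|_{Y_s}.
\]
Let $u$ be the usual generator of the top cohomology of $Y_s$.

For $\so(2n+1,2)$, $\su(2n+1,2)$ and $\sp(p,2)$, the bundle $\nu$ is a trivial
real line bundle. We obtain, respectively,
\[
w_1(\tau) = Nu, \qquad w_2(\tau) = Nu, \qquad p_1(\tau) = 2(N-2)u.
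\]
These classes are nonzero, since $N$ is odd in the first two cases and
$N \geq 4$ in the third.

For $\so(5,\C)$ we have $\nu = \mathcal{O}(2)$. Hence $c_1(\tau) = 5u - 2u$
and $w_2(\tau) \neq 0$.

For $\so^\ast(10)$ the form is skew-Hermitian on $\HH^5$, and $\nu$ is the
adjoint bundle of the tautological line, with $p_1(\nu) = 4u$. Hence
$p_1(\tau) = 6u - 4u \neq 0$.

(2) Let $\g = \e_{6(-14)}$. The positive restricted roots are
$\ep_1 \pm \ep_2$, $\ep_i$ and $2\ep_i$, with multiplicities $6$, $8$ and $1$.
The rank-one subalgebras of the simple roots $\ep_1 - \ep_2$ and $\ep_2$ are
$\so(7,1)$ and $\su(5,1)$. The semisimple part of the centralizer of
$\mathfrak{a}$ is $\su(4) \simeq \so(6)$. It acts on the root spaces of the
three kinds as $\R^6$, $\C^4$ and $\R$.

Let $s$ be the reflection in $\ep_1 - \ep_2$. Then $Y_s = S^9 = \SU(5)/\SU(4)$.
The tangent space of $G/P_s$ at the base point is the sum of the root spaces
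of $-\ep_i$, $-2\ep_i$ $(i = 1, 2)$ and $-\ep_1 - \ep_2$. So $\tau$ is the
homogeneous bundle associated with the $\SU(4)$-module
\[
(\C^4 \oplus \R)^{\oplus 2} \oplus \R^6.
\]
The bundle associated with $\C^4$ is stably trivial, because
$\C^4 \oplus \C$ extends to $\SU(5)$.

Now write $S^9 = \Spin(10)/\Spin(9)$. The real spin representation of
$\Spin(9)$ restricts to $\SU(4)$ as $\C^4 \oplus \R^6 \oplus \R^2$. Thus
$\tau$ is stably isomorphic to the real spinor bundle of $S^9$, which generates
$\widetilde{KO}(S^9) \simeq \Z/2$ by \cite{ABS64}. The $J$-homomorphism is
injective on this group \cite[Th.~1.1]{Ada66}.
\end{proof}

\subsection{The complex group of type $G_2$}

\begin{prop}\label{prop:G2C}
Let $\g = \g_{2,\C}$ and let $s$ be the reflection in the short simple root.
Then $\Omega_s \neq \emptyset$.
\end{prop}

\begin{proof}
The variety $Y_s$ has one cell in each of the real dimensions $0$, $2$ and $4$.
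Let $h$ be the ample generator of $H^2(G/P_s; \Z)$. It has degree one on the
Schubert line, so it restricts to a generator of $H^2(Y_s; \Z) \simeq \Z$.
By Chevalley's formula, $\langle h^2, [Y_s] \rangle = 3$; indeed $Y_s$ is the
cone over a twisted cubic. So $Y_s$ does not satisfy Poincar\'e duality over
$\Z$.

If $\Omega_s$ were empty, $Y_s \times U$ would be a manifold by
Lemma~\ref{lem:bundle}. A factor of a manifold is a cohomology manifold over
$\Z$ \cite[Ch.~V, \S 16]{Bre97}. Being compact and simply connected, $Y_s$
would then satisfy Poincar\'e duality.
\end{proof}

\section{The orthogonal and unitary groups}
\label{sec:classical}

\subsection{Setting}

Let $\F = \R$ or $\C$, put $d = \dim_\R \F$, and let $p \geq 3$. Let
$E = \F^{p+2}$, with a symmetric or Hermitian form $\langle \cdot, \cdot \rangle$
of signature $(p,2)$, and let $G = \SO_0(p,2)$ or $\SU(p,2)$. The symbol
$\perp$ always refers to this form.

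A flag $\lambda \in G/B$ is a pair $\xi_\lambda \subset L_\lambda$ consisting
of an isotropic line and an isotropic plane. Two flags $\lambda, \lambda'$ are
antipodal when $\xi_\lambda \not\perp \xi_{\lambda'}$ and
$L_\lambda \cap L_{\lambda'}^\perp = 0$. Choose $s$ so that $G/P_s$ is the
manifold of isotropic planes. Then $Y_s(\lambda)$ is the set of isotropic
planes containing $\xi_\lambda$. The assertion $\Omega_s \neq \emptyset$ thus
reads as follows.

\begin{prop}\label{prop:classical}
If $\Gamma$ is a Borel Anosov subgroup of $G$, then some isotropic plane
contains none of the lines $\xi_\lambda$, $\lambda \in \Lambda$.
\end{prop}

Until the end of Subsection~\ref{subsec:class} we assume the contrary. Each
isotropic plane $Q$ then contains $\xi_\lambda$ for exactly one
$\lambda \in \Lambda$, which we denote by $\pi(Q)$. The map $\pi$ is
continuous, since its graph is closed and $\Lambda$ is compact.

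\begin{lem}\label{lem:sphere}
$\Lambda$ is homeomorphic to the sphere $S^{dp-1}$.
\end{lem}

\begin{proof}
Fix $\lambda \in \Lambda$. The isotropic planes that meet $L_\lambda$ in a line
other than $\xi_\lambda$ form a Bruhat cell. Its dimension is
$d + (d(p-1) - 1) = dp - 1$. The map $\pi$ sends this cell to
$\Lambda \smallsetminus \{ \lambda \}$, with continuous inverse
\[
\lambda' \mapsto \xi_{\lambda'} \oplus (L_\lambda \cap \xi_{\lambda'}^\perp).
\]
Hence the compact space $\Lambda$ is the one-point compactification of the cell.
\end{proof}

Fix a $K$-invariant Euclidean or Hermitian norm $\| \cdot \|$ on $E$. Let
$\rho$ be the distance on $\PP(E)$ given by the sine of the angle. For nonzero
$v$ and $v + v'$, it satisfies
\begin{equation}\label{eq:sine}
\rho([v], [v + v']) \leq \|v'\| / \|v\|.
\end{equation}

\begin{lem}\label{lem:dynamics}
Let $\gamma_k \in \Gamma$ satisfy $\gamma_k \to \lambda$ and
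$\gamma_k^{-1} \to \lambda^-$, and let $v_k \to v$ in $E$.
\begin{enumerate}
\item[\textup{(1)}] If $v \notin \xi_{\lambda^-}^\perp$, then
$[\gamma_k v_k] \to \xi_\lambda$.
\item[\textup{(2)}] If $v \notin L_\lambda^\perp$, then
$\| \gamma_k^{-1} v_k \| \to \infty$.
\item[\textup{(3)}] If $\| \gamma_k^{-1} v_k \| \to \infty$, then every limit of
the lines $[\gamma_k^{-1} v_k]$ is contained in $L_{\lambda^-}$.
\end{enumerate}
\end{lem}

\begin{proof}
In a suitable basis, $\exp \mu(\gamma_k)$ is the diagonal matrix with entries
\[
e^{a_k},\ e^{b_k},\ 1,\ \dots,\ 1,\ e^{-b_k},\ e^{-a_k}.
\]
The simple roots take the values $a_k - b_k$ and $b_k$, and both tend to
infinity. By Fact~\ref{fact:anosov}, the flags spanned by the two most expanded
directions of $\gamma_k$ and of $\gamma_k^{-1}$ converge to $\lambda$ and
$\lambda^-$. The three assertions can now be read off from the Cartan
decomposition.
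\end{proof}

\subsection{A Newton iteration on the limit set}

Fix a negative definite plane $E_- \subset E$ and put $S = \PP(E_-) \simeq S^d$.
For $x \in S$, let $\sigma_x$ be the reflection
\[
\sigma_x(v) = v - 2 \frac{\langle v, x \rangle}{\langle x, x \rangle}\, x,
\]
which preserves the form. Here and below, a line inside
$\langle \cdot, \cdot \rangle$ stands for a vector of norm one spanning it.
Define continuous maps $\ell : S \times \Lambda \to [0, \infty)$ and
$c : S \times \Lambda \to \Lambda$ by
\[
\ell(x, \lambda) = |\langle \xi_\lambda, x \rangle|, \qquad
c(x, \lambda) = \pi(\sigma_x L_\lambda).
\]
If $\ell(x, \lambda) = 0$, then $\sigma_x$ fixes $\xi_\lambda$, and so
$c(x, \lambda) = \lambda$. The next lemma says that $c(x, \cdot)$ improves
approximate solutions of the equation $\xi_\lambda \perp x$.

\begin{lem}\label{lem:newton}
There is $\delta_0 > 0$ such that $\ell(x, \lambda) \leq \delta_0$ implies
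\[
\ell(x, c(x, \lambda)) \leq \tfrac{1}{2}\, \ell(x, \lambda).
\]
\end{lem}

\begin{proof}
Let $(x_k, \lambda_k)$ be a sequence with $0 < \ell(x_k, \lambda_k) \to 0$, and
put $c_k = c(x_k, \lambda_k)$. It is enough to show that
$\ell(x_k, c_k) / \ell(x_k, \lambda_k) \to 0$ along a subsequence. We pass to
subsequences freely. Thus we may assume that $x_k \to x$ and
$\lambda_k \to \lambda$, and then $c_k \to c(x, \lambda) = \lambda$.

\emph{Step 1: coordinates.}
The orthogonal complement of an isotropic plane is positive semidefinite, so it
contains no negative line. Hence $L_{\lambda_k} \cap x_k^\perp$ is a line.
Choose a basis $z_k, e_k$ of $L_{\lambda_k}$, orthonormal for $\| \cdot \|$,
with $z_k \perp x_k$. We may assume that $z_k \to z$ and $e_k \to e$. Then
$[z] = \xi_\lambda$ and $\langle e, x \rangle \neq 0$.

Put $e_k' = \sigma_{x_k} e_k$ and $e' = \sigma_x e$. The isotropic plane
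$\sigma_{x_k} L_{\lambda_k}$ is spanned by $z_k$ and $e_k'$, and
\[
\langle e', x \rangle = -\langle e, x \rangle \neq 0, \qquad
\langle e', e \rangle
= -2 \frac{|\langle e, x \rangle|^2}{\langle x, x \rangle} \neq 0.
\]
For large $k$ we can write
\[
\xi_{\lambda_k} = [z_k + s_k e_k], \qquad \xi_{c_k} = [z_k + t_k e_k'],
\]
with $s_k \neq 0$ and $s_k, t_k \to 0$. Up to factors bounded away from $0$ and
$\infty$, the numbers $|s_k|$ and $|t_k|$ are $\ell(x_k, \lambda_k)$ and
$\ell(x_k, c_k)$. We must prove that $t_k / s_k \to 0$.

\emph{Step 2: choice of a scale.}
Fix a finite symmetric generating set of $\Gamma$, and let $C \geq 1$ be a
Lipschitz constant for its action on $\PP(E)$. The pairs
$(\lambda^+, \lambda^-)$ of endpoints of bi-infinite geodesics through $1$ in
the Cayley graph form a compact set of antipodal pairs. So there is $\ep > 0$
such that, for each such pair, the closed ball of radius $C\ep$ about
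$\xi_{\lambda^+}$ does not meet $\PP(\xi_{\lambda^-}^\perp)$.

Take a geodesic ray from $1$ to $\lambda_k$. We claim that some vertex $\gamma$
on it satisfies
\begin{equation}\label{eq:scale}
\rho(\gamma^{-1} [z_k], \gamma^{-1} \xi_{\lambda_k}) \geq \ep.
\end{equation}
Suppose not. Along a subsequence of the vertices, $\gamma^{-1} \lambda_k$ and
$\gamma^{-1}$ converge to the endpoints $\lambda^+$ and $\lambda^-$ of a
geodesic through $1$, and $\gamma^{-1}[z_k]$ converges to a line outside
$\xi_{\lambda^-}^\perp$. Lemma~\ref{lem:dynamics}~(1) then gives
$[z_k] = \xi_{\lambda_k}$. This contradicts $s_k \neq 0$.

Let $\gamma_k$ be the first vertex satisfying \eqref{eq:scale}. Since
$s_k \to 0$, we have $|\gamma_k| \to \infty$, and hence $\gamma_k \to \lambda$.
For large $k$, the distance in \eqref{eq:scale} at $\gamma_k$ is at most
$C\ep$. We may assume that
\[
\gamma_k^{-1} \to \lambda^-, \qquad \gamma_k^{-1} \lambda_k \to \lambda^+,
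\qquad \gamma_k^{-1} [z_k] \to z^+.
\]
The flags $\lambda^\pm$ are the endpoints of a geodesic through $1$. By the
choice of $\ep$, we have $z^+ \not\perp \xi_{\lambda^-}$.

\emph{Step 3: estimates.}
The norms $\| \gamma_k^{-1} e_k \|$ are bounded. Otherwise a limit of the lines
$[\gamma_k^{-1} e_k]$ would lie in $L_{\lambda^-}$ by
Lemma~\ref{lem:dynamics}~(3). It would also lie in $L_{\lambda^+}$, whereas
$L_{\lambda^+} \cap L_{\lambda^-} = 0$.

On the other hand, $e' \notin L_\lambda^\perp$ by Step 1. By
Lemma~\ref{lem:dynamics}~(2) and (3), we have
$\| \gamma_k^{-1} e_k' \| \to \infty$, and we may assume that
$[\gamma_k^{-1} e_k']$ converges to a line $y \subset L_{\lambda^-}$. From
$e_k' \perp z_k$ we get $y \perp z^+$, and so $y \neq \xi_{\lambda^-}$. The
plane $L_{\lambda^-}$ contains no other line of
$\xi_\Lambda = \{ \xi_{\lambda'} : \lambda' \in \Lambda \}$. Therefore
$y \notin \xi_\Lambda$.

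The lines
\[
\gamma_k^{-1} \xi_{c_k} = [\gamma_k^{-1} z_k + t_k \gamma_k^{-1} e_k']
\]
belong to the closed set $\xi_\Lambda$, so no subsequence of them converges to
$y$. Hence there is a constant $C'$ such that
\[
|t_k| \, \| \gamma_k^{-1} e_k' \| \leq C' \| \gamma_k^{-1} z_k \|.
\]
Finally, \eqref{eq:sine} and \eqref{eq:scale} give
\[
\ep \, \| \gamma_k^{-1} z_k \| \leq |s_k| \, \| \gamma_k^{-1} e_k \|.
\]
Combining the two inequalities, we find
\[
\frac{|t_k|}{|s_k|} \leq \frac{C'}{\ep} \cdot
\frac{\| \gamma_k^{-1} e_k \|}{\| \gamma_k^{-1} e_k' \|} \longrightarrow 0.
\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:classical}}
\label{subsec:class}

Put $N = dp - 1$. We shall find a map $S^N \to \Lambda \simeq S^N$ whose degree
is both nonzero and zero.

The space $E_-^\perp$ is positive definite, so it contains no isotropic line.
Hence
\[
g : \Lambda \to S, \qquad g(\lambda) = E_- \cap \xi_\lambda^\perp
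\]
is well defined and continuous, and $\ell(g(\lambda), \lambda) = 0$. Since
$p \geq 3$, we have $N > 2d - 1$. So the group $\pi_N(S^d)$ is finite
\cite{Ser51}. We can therefore choose a map $f_0 : S^N \to \Lambda$ of nonzero
degree such that $g \circ f_0$ is null-homotopic.

Pick $\lambda_\ast \in \Lambda$ and
$x_\ast \in S \smallsetminus \{ g(\lambda_\ast) \}$, so that
$\ell(x_\ast, \lambda_\ast) > 0$. Choose $\delta > 0$ with the following
properties:
\begin{enumerate}
\item[(a)] $2\delta \leq \delta_0$ and $\delta < \ell(x_\ast, \lambda_\ast)$.
\item[(b)] If $\ell(x, \lambda) \leq 2\delta$, then $c(x, \lambda)$ and
$\lambda$ are at distance less than $1$ for a fixed identification of $\Lambda$
with the unit sphere $S^N$.
\end{enumerate}
Property (b) can be achieved because $S \times \Lambda$ is compact and
$c(x, \lambda) = \lambda$ on the zero set of $\ell$.

Subdivide a homotopy from $g \circ f_0$ to the constant map $x_\ast$. We obtain
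continuous maps $x_0 = g \circ f_0,\ x_1,\ \dots,\ x_r \equiv x_\ast$ from $S^N$
to $S$ such that
\[
| \ell(x_{i+1}(a), \lambda) - \ell(x_i(a), \lambda) | \leq \delta
\qquad (a \in S^N,\ \lambda \in \Lambda).
\]
Define $f_{i+1} : S^N \to \Lambda$ inductively by
\[
f_{i+1}(a) = c(x_{i+1}(a), f_i(a)).
\]

We claim that $\ell(x_i(a), f_i(a)) \leq \delta$ for all $a$. This holds for
$i = 0$. If it holds for $i$, then $\ell(x_{i+1}(a), f_i(a)) \leq 2\delta$, and
Lemma~\ref{lem:newton} gives it for $i + 1$. The same inequality and (b) show
that $f_{i+1}$ is homotopic to $f_i$.

Thus $f_r$ has nonzero degree. But $\ell(x_\ast, f_r(a)) \leq \delta$ for all
$a$, so by (a) the map $f_r$ factors through
$\Lambda \smallsetminus \{ \lambda_\ast \} \simeq \R^N$. Its degree is
therefore zero. This contradiction proves Proposition~\ref{prop:classical}. \qed

\subsection{Why the group is needed}
\label{subsec:example}

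The conclusion of Section~\ref{sec:top} is false for $\so(2n,2)$. Identify
$\R^{2n,2}$ with $\C^{n,1}$, and let $\Lambda$ consist of the flags
\[
\R(v,1) \subset \C(v,1) \qquad (v \in S^{2n-1} \subset \C^n).
\]
These flags are pairwise antipodal. Every isotropic real line lies in one of
the planes $\C(v,1)$. Every isotropic real plane meets the hyperplane
$\{ \operatorname{Im} z_{n+1} = 0 \}$ in one of the lines $\R(v,1)$. So both
domains of this set are empty. Proposition~\ref{prop:classical} shows that, for
$n \geq 2$, no set with this property is the limit set of a Borel Anosov
subgroup.

\section{The split group of type $G_2$}
\label{sec:G2}

We use the following theorem.

\begin{fact}[\cite{H42}]\label{fact:H42}
No discrete subgroup of $\SO_0(4,3)$ acts properly and cocompactly on
$\SO_0(4,3)/\SO_0(4,2)$.
\end{fact}

\begin{prop}\label{prop:G2R}
Let $\g = \g_{2(2)}$ and let $\Gamma$ be a Borel Anosov subgroup of $G$. Then
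$\Omega_s \neq \emptyset$ for both simple reflections $s$.
\end{prop}

\begin{proof}
We may assume that $G$ is adjoint, and so contained in $\SO_0(4,3)$ by its
$7$-dimensional representation. By Selberg's lemma we may also assume that
$\Gamma$ is torsion-free, since a subgroup of finite index has the same limit
set.

Suppose that $\Omega_s = \emptyset$. We have $\dim G/P_s = 5$ and
$\dim Y_s = 2$. Lemma~\ref{lem:bundle} gives $\dim_\R \Lambda = 3$, and
Fact~\ref{fact:BM} gives $\cdR(\Gamma) = 4$.

Let $\alpha$ and $\beta$ be the short and long simple roots. The positive
weights of $\R^{4,3}$ are $2\alpha + \beta$, $\alpha + \beta$ and $\alpha$. So
the three largest singular values of $\gamma$ tend to infinity as $\gamma$
leaves every finite subset of $\Gamma$. The orthogonal complement of a maximal
isotropic subspace of $\R^{4,3}$ is positive semidefinite. As in
Lemma~\ref{lem:dynamics}~(2), it follows that $\| \gamma v \| \to \infty$
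uniformly for $v$ in any compact subset of
\[
X = \{ v \in \R^{4,3} : \langle v, v \rangle = -1 \} = \SO_0(4,3)/\SO_0(4,2).
\]
Hence $\Gamma$ acts properly on $X$.

The maximal compact subgroups of $\SO_0(4,3)$ and $\SO_0(4,2)$ have dimensions
$9$ and $7$, and
\[
\cdR(\Gamma) + 9 - 7 = 6 = \dim X.
\]
By Fact~\ref{fact:cd}, the quotient $\Gamma \bs X$ is compact. This contradicts
Fact~\ref{fact:H42}.
\end{proof}

Propositions~\ref{prop:sphere}, \ref{prop:G2C}, \ref{prop:classical} and
\ref{prop:G2R} cover every row of Table~\ref{table}. This proves
Theorem~\ref{thm:rank-two}, and with it Theorem~\ref{thm:main}.

\end{document}
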